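# Multiple roots of generalized Wronskian–Hermite polynomials and chains of vector rogue waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** When one internal parameter $a_m$ is large, rogue wave patterns of the $M$-component nonlinear Schrödinger (NLS) equation are described by a generalized Wronskian–Hermite polynomial, provided that its nonzero roots are simple. A few polynomials with double or triple nonzero roots are known. We prove that the multiplicity is unbounded: for every $e$ and every sufficiently large $m$, some generalized Wronskian–Hermite polynomial has the form $Cz^\Gamma(z^m+c)^e$ with $c\neq0$. We also construct infinitely many examples with double roots for each $M\ge2$, including the Manakov system. The outer asymptotics are then extended to multiple roots, for all $M$ and any number of blocks. For the new polynomials, each nonzero root gives a straight chain of $e$ fundamental rogue waves. The chain has length of order $|a_m|^{1/(2m)}$ and is spaced like the zeros of the Hermite polynomial $H_e$.

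**Keywords:** vector nonlinear Schrödinger equation, rogue wave patterns, Wronskian–Hermite polynomials, multiple roots, complete residue systems

## 1 Introduction

Rogue waves are large disturbances that are localized in both space and time. Their standard models are the Peregrine solution of the focusing NLS equation [1] and its higher-order analogues [2]. A higher-order solution breaks into fundamental waves when an internal parameter becomes large. Yang and Yang related the resulting patterns to the Yablonskii–Vorob'ev hierarchy for the scalar equation [3], and to the Okamoto hierarchies for the Manakov system [4].

Zhang, Huang, Feng and Wu [5] constructed rogue waves of the vector NLS equation

$$
\mathrm i u_{j,t}+u_{j,xx}+\Big(\sum_{l=1}^M|u_l|^2\Big)u_j=0,\qquad j=1,\dots,M, \tag{1}
$$

as determinants with $K\times K$ blocks. For $M=3,4$ and $K=1$, they showed that each nonzero root of a generalized Wronskian–Hermite polynomial gives one fundamental wave. Their theorem assumes that these roots are simple, and they conjectured that this always holds for $K=1$. For $m=2$ and arbitrary index sets, simplicity is a conjecture of Veselov [6].

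Lin and Ling [7] treated all $M$ and $K$ with several large parameters, both for simple roots and for a specially tuned family with one multiple root. Chen, Wu, Wu and Zhang [8] treated two families with $m=2$ whose roots are known to be simple. Yang and Yang [9] found triangular clusters at multiple roots of Adler–Moser polynomials.

In [7, 9], multiple roots are produced by adjusting continuous parameters. With a single large parameter, the polynomial depends only on integers, so a multiple nonzero root is an arithmetic coincidence. The closest earlier work is that of Wu and Zhang [10]. They proved three cases of the conjecture of [5], and listed four other index sets, with $m=3$ or $5$, having a nonzero root of multiplicity two or three. We know of no earlier example of higher multiplicity and no infinite family. This leaves two questions.

- Is the multiplicity of nonzero roots bounded?
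- What patterns does a single large parameter produce when the roots are not simple?

We show that every multiplicity occurs once $m$ is large (Theorem 2.3), and that double roots occur for every $M\ge2$ (Theorem 2.4). We then extend the outer-region theorem of [5] to multiple roots (Theorem 3.1) and obtain chains of rogue waves with any prescribed number of members (Theorem 3.2).

The main step is the construction of a complete residue system satisfying many multiplicative relations at once (Lemma 2.6). It uses Prouhet's sign sequence [11] and the cube-shaped switching components of discrete tomography [12]. The reduction to residue systems rests on the core and quotient viewpoint of [13]. The asymptotic analysis adapts the expansions of [3, 5, 9] and those used for Kadomtsev–Petviashvili lumps in [14, 15].

Section 2 recalls the solutions and states the results on roots. Section 3 states the results on patterns, and Section 4 gives exact examples. The proofs are in Section 5, and Section 6 concludes. Lemmas 2.5 and 2.6 are proved in Appendices A and B.

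## 2 Preliminaries

### 2.1 Rogue wave solutions of the vector NLS equation

Define $S_n(\boldsymbol x)$ by $\sum_nS_n(\boldsymbol x)\epsilon^n=\exp\sum_{r\ge1}x_r\epsilon^r$, with $S_n=0$ for $n<0$. As in [5], choose $\rho_j>0$ and distinct real $k_j$ so that the derivative of

$$
\mathcal G(p)=2p+\sum_{j=1}^M\frac{\rho_j^2}{p-\mathrm ik_j}
$$

has zeros $p_0$ and $-p_0^*$ of order $M$, with $\operatorname{Re}p_0\ne0$. Let $p(\kappa)=p_0+p_1\kappa+p_2\kappa^2+\cdots$, with $p_1\neq0$, solve

$$
\mathcal G(p(\kappa))=\mathcal G(p_0)\sum_{r\ge0}\frac{\kappa^{(M+1)r}}{((M+1)r)!}. \tag{2}
$$

Define coefficients by

$$
p-p_0=\sum_{r\ge1}\alpha_r\kappa^r,\qquad p^2-p_0^2=\sum_{r\ge1}\beta_r\kappa^r,\qquad
\ln\frac{p-\mathrm ik_j}{p_0-\mathrm ik_j}=\sum_{r\ge1}\theta_{rj}\kappa^r,
$$

$$
\ln\Big[\frac{p_0+p_0^*}{p_1\kappa}\,\frac{p-p_0}{p+p_0^*}\Big]=\sum_{r\ge1}s_r\kappa^r .
$$

Put $x_r=\alpha_rx+\mathrm i\beta_rt+a_r$, where the $a_r$ are complex parameters. Put also $\boldsymbol\theta_j=(\theta_{rj})_{r\ge1}$ and $h_0=|p_1/(p_0+p_0^*)|$.

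Call a set $\Lambda=\{n_1<\dots<n_N\}$ of positive integers *$M$-admissible* if $n-M-1\in\Lambda$ whenever $n\in\Lambda$ and $n\ge M+1$. These are exactly the sets

$$
\{(M+1)i-I:\ 1\le I\le M,\ 1\le i\le N_I\}.
$$

In the terminology of [5], the order is $(N_1,\dots,N_M)$, and $K$ is the number of nonzero $N_I$. Every $\Lambda$ is $M$-admissible for $M\ge n_N$.

**Theorem 2.1** ([5]; see also [8, Theorem 3.2]). *Let $\Lambda$ be $M$-admissible, and put*

$$
\tau(\boldsymbol\theta)=\det_{n,n'\in\Lambda}\Big[\sum_{v\ge0}h_0^{2v}\,S_{n-v}(\boldsymbol x+\boldsymbol\theta+v\boldsymbol s)\,S_{n'-v}(\boldsymbol x-\boldsymbol\theta+v\boldsymbol s)^*\Big].
$$

*Then $u_j=u_j^{0}\,\tau(\boldsymbol\theta_j)/\tau(\boldsymbol 0)$ solves (1), where $u_j^0=\rho_j\exp\big(\mathrm ik_jx+\mathrm i(\sum_l\rho_l^2-k_j^2)t\big)$.*

Here we have taken the same parameters $a_r$ in all blocks. Write

$$
Z=\alpha_1x+\mathrm i\beta_1t,\qquad L=\alpha_2x+\mathrm i\beta_2t .
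$$

The fundamental rogue wave is $u_j=u_j^0U_j(Z)$, where

$$
U_j(Z)=\frac{(Z+\theta_{1j})(Z-\theta_{1j})^*+h_0^2}{|Z|^2+h_0^2}.
$$

**Lemma 2.2.** *Both $Z$ and $L$ are real-linear bijections from the $(x,t)$ plane to $\mathbb C$.*

*Proof.* The rational function $\mathcal G$ has degree $M+1$ and is totally ramified at $p_0$ and $-p_0^*$. It is therefore a Möbius function of $[(p-p_0)/(p+p_0^*)]^{M+1}$. By (2), this power is a series in $\kappa^{M+1}$, so $s_r=0$ unless $M+1$ divides $r$. In particular $s_1=0$, which gives $p_2=p_1^2/(p_0+p_0^*)$. Hence

$$
Z=p_1(x+2\mathrm ip_0t),\qquad L=p_2\big(x+\mathrm i(3p_0+p_0^*)t\big).
$$

Both maps are bijective because $\operatorname{Re}p_0\ne0$. ∎

### 2.2 Generalized Wronskian–Hermite polynomials

For $m\ge2$, define

$$
\sum_{n\ge0}p_n^{[m]}(z)\epsilon^n=\exp(z\epsilon+\epsilon^m),\qquad
W_\Lambda^{[m]}=\operatorname{Wr}\big[p^{[m]}_{n_1},\dots,p^{[m]}_{n_N}\big].
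$$

Let $V$ be the span of these $N$ polynomials. At a point $z_0$, the nonzero elements of $V$ have $N$ distinct orders of vanishing $v_1<\dots<v_N$. The partition $\mu$ with parts $v_j-j+1$ is the *type* of $z_0$. Its size $|\mu|$ is the multiplicity of $z_0$ as a root of $W_\Lambda^{[m]}$.

Let $P_\mu(\xi)$ be the Schur function $S_\mu$ evaluated at $\boldsymbol x=(\xi,1,0,\dots)$. This is the ordinary Wronskian–Hermite polynomial of $\mu$. It has degree $|\mu|$ and is even or odd. For a single column,

$$
P_{(1^e)}(\xi)=[\epsilon^e]\exp(\xi\epsilon-\epsilon^2)=\frac{H_e(\xi/2)}{e!}. \tag{3}
$$

**Theorem 2.3.** *For every $e\ge1$ there is an $m_0(e)$ with the following property. For each $m\ge m_0(e)$ there is an index set $\Lambda$ such that*

$$
W_\Lambda^{[m]}(z)=Cz^\Gamma(z^m+c)^e, \tag{4}
$$

*where $C\neq0$, $\Gamma\ge0$ and $c$ is a nonzero integer. Every nonzero root has type $(1^e)$.*

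**Theorem 2.4.** *Let $M\ge2$ and $m\ge3$ satisfy $M\mid m+1$ and $\gcd(m,M+1)=1$. Then (4) holds with $e=2$ for an explicit $M$-admissible set $\Lambda$, and the nonzero roots have type $(1,1)$.*

For each $M\ge2$, infinitely many $m$ satisfy these conditions. Both theorems rest on the following reduction. For a complete residue system $G\subset\mathbb Z$ modulo $m$, put

$$
Q_G(s)=\prod_{g\in G}(s-g).
$$

**Lemma 2.5.** *Suppose that $g_1,\dots,g_e\in G$ are distinct and that $Q_G(g_i+m)=c$ for all $i$. Translate $G$ so that $\min G=0$, which does not change $c$. Put*

$$
\Lambda_0=\{g-jm\ge0:\ g\in G,\ j\ge1\},\qquad \Lambda=\Lambda_0\cup\{g_1+m,\dots,g_e+m\}.
$$

*Then $c\ne0$, formula (4) holds, and the nonzero roots have type $(1^e)$.*

**Lemma 2.6.** *For every $n\ge2$ there is a positive integer $k$ with the following property. For all sufficiently large $m$, some complete residue system $G$ modulo $m$ contains $-m,\,k-m,\dots,nk-m$ and satisfies*

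$$
Q_G(0)=Q_G(k)=\dots=Q_G(nk).
$$

## 3 Rogue wave patterns of the $M$-component NLS equation

Throughout this section $a_1=0$ and $a_m=B^m$ with $|B|\to\infty$, while the other parameters stay bounded.

For a nonzero root $z_0$ of $W_\Lambda^{[m]}$, let $L_0$ be the value of $L$ at the point where $Z=Bz_0$. By Lemma 2.2, $|L_0|\asymp|B|$. If $z_0$ has type $\mu$ and $P_\mu(\xi)=0$, put

$$
Z_*=Bz_0+\xi L_0^{1/2}. \tag{5}
$$

The set of these points does not depend on the branch of the square root.

**Theorem 3.1.** *Let $M\ge1$ and $m\ge2$, and let $\Lambda$ be $M$-admissible.*

1. *If $\xi$ is a simple root of $P_\mu$, there is a $\Delta=O(1)$ such that, for $Z-Z_*=O(1)$,*
$$
u_j/u_j^0=U_j(Z-Z_*+\Delta)+O(|B|^{-1/2}),\qquad j=1,\dots,M.
$$
*If $z_0$ is simple, the error is $O(|B|^{-1})$.*

2. *Suppose that $P_\mu$ has only simple roots for the type $\mu$ of every nonzero root. If $Z/B$ stays in a compact subset of $\mathbb C\setminus\{0\}$ and the distance from $Z$ to the points (5) tends to infinity, then $u_j/u_j^0\to1$.*

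A simple root has $P_\mu(\xi)=\xi$, and part 1 then reduces to the outer asymptotics of [5].

**Theorem 3.2.** *Let $e\ge2$ and $m\ge m_0(e)$. Take $\Lambda$ from Theorem 2.3 and any $M\ge\max\Lambda$. In the outer region $|Z|\asymp|B|$, the corresponding solution of (1) splits into $m$ straight chains, each consisting of $e$ fundamental rogue waves. Their centers are*

$$
Z=Bz_0+2\zeta L_0^{1/2}+O(1),\qquad z_0^m=-c,\quad H_e(\zeta)=0. \tag{6}
$$

*The same conclusion holds with $e=2$ for every $M$, $m$ and $\Lambda$ in Theorem 2.4.*

**Remark 1.** For even $e$ we have $H_e(0)\neq0$. The solution then tends to the background at $Z=Bz_0$, where the simple-root formula would place a wave.

**Remark 2.** The number of components must grow with $e$. For $M$-admissible $\Lambda$, the space $V$ is invariant under $\partial_z^{M+1}$. Its orders of vanishing at a root of type $(1^e)$ are $0,\dots,N$ with $N-e$ omitted. If $e>M$, then $N-e+M+1$ is an order, and differentiation makes $N-e$ one too. Hence $e\le M$.

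## 4 Examples in the two-, three- and four-component equations

The construction behind Theorem 2.4 gives the following cases.

| $M$ | $m$ | $G$ | $\Lambda$ | Order | Monic $W_\Lambda^{[m]}$ |
|---|---|---|---|---|---|
| 2 | 5 | $\{0,3,6,7,9\}$ | $\{1,2,4,5,8\}$ | $(3,2)$ | $(z^5-80)^2$ |
| 3 | 5 | $\{0,4,7,8,11\}$ | $\{1,2,3,5,6,9\}$ | $(1,2,3)$ | $z(z^5-180)^2$ |
| 4 | 3 | $\{0,5,7\}$ | $\{1,2,3,4,8\}$ | $(1,2,1,1)$ | $z^2(z^3+24)^2$ |

Each row can be checked directly with Lemma 2.5. In the first row,

$$
Q_G(5)=5\cdot2\cdot(-1)(-2)(-4)=-80=8\cdot5\cdot2\cdot1\cdot(-1)=Q_G(8).
$$

Thus the Manakov rogue wave of order $(3,2)$ with large $a_5$ forms five pairs. Normalize $p_0=1$ and write $Bz_0/p_1=x_0+2\mathrm it_0$, where $z_0^5=80$. By (6), the two waves of a pair lie at

$$
x+2\mathrm it=x_0+2\mathrm it_0\pm(x_0+4\mathrm it_0)^{1/2}+O(1).
$$

Different pairs are at distance of order $|a_5|^{1/5}$, and the two waves of a pair are at distance of order $|a_5|^{1/10}$.

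## 5 Proof of the main results

**Proof of Theorem 2.3.** Apply Lemma 2.6 with $n=\max(2,e-1)$. Then apply Lemma 2.5 with $g_i=(i-1)k-m$ for $1\le i\le e$. ∎

**Proof of Theorem 2.4.** Put $k=M+1$ and $u=(m+k)/M$. The hypotheses make $u$ an integer with $2\le u<m$. Since $\gcd(k,m)=1$, the set

$$
G=\{ik-m:\ 0\le i<u\}\cup\{ik-2m:\ u\le i<m\}
$$

is a complete residue system. It contains $g_1=-m$ and $g_2=k-m$. The products over the two progressions telescope, so

$$
\frac{Q_G(k)}{Q_G(0)}=\frac{k+m}{k+m-ku}\cdot\frac{k+2m-ku}{k+2m-km}
=\frac{Mu}{-u}\cdot\frac{m-u}{M(u-m)}=1 .
$$

Hence Lemma 2.5 applies.

It remains to check admissibility. Before translation, and with its negative part retained, $\Lambda$ consists of $0$, $k$ and the numbers $ik-jm$, where $j\ge2$ for $0\le i<u$ and $j\ge3$ for $u\le i<m$. We claim that this set is closed under subtraction of $k$. For $i\ge1$ and for the element $k$, this is immediate. For $i=0$ and for the element $0$, use

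$$
-k-jm=(m-1)k-(j+k)m,\qquad j+k\ge3 .
$$

So $\Lambda$ is $M$-admissible. ∎

**Proof of Theorem 3.1.** Identify a sequence $0\le v_1<\dots<v_N$ with the partition $\nu$ having parts $v_j-j+1$, and let $\lambda$ correspond to $\Lambda$. The skew Schur function $S_{\lambda/\nu}=\det[S_{n_i-v_j}]$ has weight $|\lambda|-|\nu|$ when $x_r$ has weight $r$. It satisfies the addition formula [16, §I.5]

$$
S_{\lambda/\nu}(\boldsymbol x+\boldsymbol y)=\sum_{\nu\subseteq\chi\subseteq\lambda}S_{\lambda/\chi}(\boldsymbol x)\,S_{\chi/\nu}(\boldsymbol y). \tag{7}
$$

Put $E_\nu(\boldsymbol x)=\det[S_{n_i-v_j}(\boldsymbol x+v_j\boldsymbol s)]$. The Cauchy–Binet formula gives the finite sum

$$
\tau(\boldsymbol\theta)=h_0^{N(N-1)}\sum_\nu h_0^{2|\nu|}E_\nu(\boldsymbol x+\boldsymbol\theta)E_\nu(\boldsymbol x-\boldsymbol\theta)^* . \tag{8}
$$

Expanding each column of $E_\nu$ shows that, with constant coefficients $c_{\nu\chi}$,

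$$
E_\nu=S_{\lambda/\nu}+\sum_{|\chi|>|\nu|}c_{\nu\chi}S_{\lambda/\chi}. \tag{9}
$$

*Expansion near a root.* Let $z_0\neq0$ have type $\mu$. Let $\boldsymbol x^0$ have first entry $Bz_0$, $m$-th entry $B^m$, and all other entries zero. Then

$$
S_{\lambda/\nu}(\boldsymbol x^0)=B^{|\lambda|-|\nu|}d_\nu,\qquad d_\nu=\det\big[\partial_z^{v_j}p^{[m]}_{n_i}(z_0)\big].
$$

Passing to a basis of $V$ with distinct orders of vanishing shows that $d_\mu\ne0$, and that $d_\nu=0$ unless $\nu\supseteq\mu$.

Suppose that $Z=O(|B|)$. Put $Y=Z-Bz_0$, $R=\max(|Y|,|B|^{1/2})$ and $\boldsymbol y=\boldsymbol x-\boldsymbol x^0$. Then

$$
y_1=Y,\qquad y_2=L_0+O(R),\qquad y_r=O(|B|)\quad(r\ge3).
$$

Since $R^2\ge|B|$, each $y_r$ is $O(R^r)$ and differs from the $r$-th entry of $(Y,L_0,0,\dots)$ by $O(R^{r+1}/|B|)$. In (7), each term with $\chi\supsetneq\mu$ gains at least one factor $R/|B|$. Therefore

$$
\frac{S_{\lambda/\nu}(\boldsymbol x)}{d_\mu B^{|\lambda|-|\mu|}}
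=S_{\mu/\nu}(Y,L_0,0,\dots)+O\Big(R^{|\mu|-|\nu|}\frac{R}{|B|}\Big), \tag{10}
$$

where $S_{\mu/\nu}=0$ if $\nu\not\subseteq\mu$. By (9) and $1/R\le R/|B|$, the same estimate holds for $E_\nu$.

*Part 1.* At $Z=Z_*$ we have $R\asymp|B|^{1/2}$. The main term of (10) vanishes for $\nu=\varnothing$ and equals $L_0^{(|\mu|-1)/2}P_\mu'(\xi)\ne0$ for $\nu=(1)$. At this point, therefore,

$$
\Delta:=\frac{E_\varnothing}{E_{(1)}}=O(1),\qquad \frac{S_{\lambda/\chi}}{E_{(1)}}=O(\varepsilon)\quad(|\chi|\ge2),
$$

with $\varepsilon=|B|^{-1/2}$. If $\mu=(1)$, the main term vanishes for $|\chi|\ge2$, and we may take $\varepsilon=|B|^{-1}$.

Now shift $\boldsymbol x$ by a vector $\boldsymbol w$ with bounded entries. By (7) and (9), division by $E_{(1)}(\boldsymbol x)$ turns $E_\nu(\boldsymbol x+\boldsymbol w)$ into

$$
\Delta+w_1+O(\varepsilon),\qquad 1+O(\varepsilon),\qquad O(\varepsilon)
$$

for $\nu=\varnothing$, $\nu=(1)$ and $|\nu|\ge2$ respectively. The shifts needed in (8) have $w_1=Z-Z_*$ or $w_1=Z-Z_*\pm\theta_{1j}$. Substituting them proves part 1, since the normalized denominator is at least $h_0^2+O(\varepsilon)$.

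*Part 2.* By (7)–(9), it suffices to show that $E_\nu/E_\varnothing\to0$ for all $\nu\ne\varnothing$. Pass to a subsequence on which $Z/B\to z_0\neq0$. If $z_0$ is not a root, homogeneity gives $E_\nu/E_\varnothing=O(|B|^{-1})$.

If $z_0$ is a root, then $R/|B|\to0$. In the normalization of (10), $E_\nu=O(R^{|\mu|-1})$ for $\nu\neq\varnothing$. On a further subsequence, one of two cases holds.

- If $|Y|/|B|^{1/2}\to\infty$, then $|E_\varnothing|\asymp R^{|\mu|}$.
- If $|Y|/|B|^{1/2}$ is bounded, let $\delta\to\infty$ be the distance from $Z$ to the points (5). Since the roots of $P_\mu$ are simple, the main term of $E_\varnothing$ has size $\asymp R^{|\mu|-1}\delta$. The error is $O(R^{|\mu|-1})$.

In both cases the ratios tend to zero. ∎

**Proof of Theorem 3.2.** Every nonzero root has type $(1^e)$. By (3), the roots of $P_{(1^e)}$ are the numbers $2\zeta$ with $H_e(\zeta)=0$, and these are real and simple. Both parts of Theorem 3.1 therefore apply. For each $z_0$, the points (5) are collinear in the $Z$ plane, and hence in the $(x,t)$ plane. ∎

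## 6 Conclusion

Nonzero roots of generalized Wronskian–Hermite polynomials can have any multiplicity, and the largest multiplicity available for a given $m$ tends to infinity with $m$. A single large parameter can therefore produce rogue wave patterns on two scales, with arbitrarily many waves attached to one root. Pairs occur for every $M\ge2$.

These results do not settle the conjecture of [5] for $K=1$, or Veselov's conjecture for $m=2$. The threshold $m_0(e)$ given by our proof is very large. It would be interesting to find its true growth, and to decide whether every partition occurs as the type of a nonzero root.

## Appendix A

We prove Lemma 2.5. The number $g_i+m$ is not in $G$, so $c\ne0$.

We have $p_n^{[m]}=\sum_jz^{n-jm}/(j!\,(n-jm)!)$. The polynomials $p_b^{[m]}$ with $b\in\Lambda_0$ therefore span the same space as the monomials $z^b$ with $b\in\Lambda_0$. Modulo this space, $(g_i+m)!\,p^{[m]}_{g_i+m}$ equals

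$$
\psi_i=z^{g_i+m}+\frac{(g_i+m)!}{g_i!}z^{g_i}.
$$

Put $\Psi(s)=\prod_{b\in\Lambda_0}(s-b)$ and $\vartheta=z\,d/dz$. The disjoint unions $\{0,\dots,m-1\}\sqcup(\Lambda_0+m)$ and $\Lambda_0\sqcup G$ coincide, so

$$
s(s-1)\cdots(s-m+1)\,\Psi(s-m)=\Psi(s)Q_G(s).
$$

It follows that

$$
\Psi(\vartheta)\psi_i=\Psi(g_i+m)\,z^{g_i}(z^m+c),\qquad \Psi(g_i+m)\ne0. \tag{11}
$$

Up to a power of $z$, the Wronskian can be computed with $\vartheta$ in place of $d/dz$. Replace the last $e$ powers of $\vartheta$ by $\Psi(\vartheta),\dots,\vartheta^{e-1}\Psi(\vartheta)$. These operators annihilate $z^b$ for $b\in\Lambda_0$, so the determinant becomes block triangular. The first block gives a nonzero monomial by Vandermonde's formula. By (11), the second gives $(z^m+c)^e$ times a nonzero monomial. This proves (4).

To find the type, suppose that $\phi\in V$ vanishes to order at least $N+1$ at a nonzero root. Since $\deg\Psi=N-e$, the function

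$$
\Psi(\vartheta)\phi=(z^m+c)\sum_i c_iz^{g_i}
$$

vanishes there to order at least $e+1$. A nonzero combination of $e$ monomials cannot vanish to order $e$ at a nonzero point, so all $c_i=0$. Then $\phi$ is a combination of $N-e$ monomials, and $\phi=0$ for the same reason. Thus every part of $\mu$ is at most $1$, and $|\mu|=e$. ∎

## Appendix B

We prove Lemma 2.6. The notation here is independent of that in the main text, and $s$ always denotes one of $k,2k,\dots,nk$.

### B.1 Switches and a cube identity

A function $h:\mathbb Z\to\mathbb Z$ with $h(r+m)=h(r)-1$ defines a complete residue system $G=\{r+h(r)m\}$. We call $h(r)$ the *height* of $r$. We shall arrange that $h(0)=h(k)=\dots=h(nk)=-1$. Then $G$ contains the required elements, $Q_G$ is nonzero at $0,k,\dots,nk$, and

$$
\frac{Q_G(s)}{Q_G(s-k)}=\prod_{r\bmod m}\frac{s-r-h(r)m}{s-r-h(r-k)m}. \tag{12}
$$

Say that $h$ *switches from $A$ to $A'$ at $r$* if $h(r-k)=A\ne A'=h(r)$. Only switches contribute to (12), and we must make their product equal to $1$.

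Given numbers $b,T,\eta_1,\dots,\eta_d,\sigma_1,\dots,\sigma_d$, define, for $I\subseteq\{1,\dots,d\}$,

$$
b_I=b+\sum_{i\in I}\eta_i,\qquad r_I(T)=\frac{T+\sum_{i\in I}\eta_i\sigma_i}{b_I}.
$$

Provided that no factor vanishes,

$$
\prod_I\big(\sigma_l-r_I(T)\big)^{(-1)^{|I|}}=\prod_Ib_I^{-(-1)^{|I|}},\qquad l=1,\dots,d. \tag{13}
$$

Indeed, $b_I(\sigma_l-r_I)=b\sigma_l-T+\sum_{i\in I}\eta_i(\sigma_l-\sigma_i)$ is unchanged when $l$ is added to $I$, so these numbers cancel in pairs. The right side of (13) depends on neither $l$ nor $T$.

A *profile* is a function $\mathbb Z/k\to\mathbb Z$. Away from its switches, $h$ will follow a profile. Switches near $r=0$ will lower the multiset of heights by one. Switches near $r=m/2$ will then move the heights into the required classes modulo $k$.

### B.2 Switches near $r=0$

Take $d=n$, $F=(2^n)!$, $b=-1$ and $\eta_i=2^{i-1}F$. Identify $I$ with $j=\sum_{i\in I}2^{i-1}$, and put $\varepsilon_j=(-1)^{|I|}$. The numbers $b_j=jF-1$ are odd. They are pairwise coprime, since a common prime factor would divide $j-j'$ and hence $F$.

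Put

$$
\Pi=\prod_{j\ge1}b_j,\qquad w_j=\Pi/b_j,\qquad k=-2\sum_j\varepsilon_jw_j .
$$

Then $w_0=-\Pi$ and $\Pi>w_1>w_2>\dots>1$. For $a\in\mathbb Z$, define

$$
N_a=-\sum_{j:\ -|w_j|\le a<|w_j|}\varepsilon_j\operatorname{sgn}w_j .
$$

For $-\Pi\le a<\Pi$, we have $N_a=2-\sum_{j=0}^J\varepsilon_j$ for some $J$. This is at least $1$, because $\varepsilon_{2i}+\varepsilon_{2i+1}=0$. For all other $a$ we have $N_a=0$. Moreover,

$$
\sum_aN_a=k\ge2\Pi,\qquad N_a-N_{a-1}=\#\{j:\varepsilon_jw_j=a\}-\#\{j:-\varepsilon_jw_j=a\}. \tag{14}
$$

Take $\sigma_i=ik$. Since $k\equiv-2\varepsilon_jw_j\pmod{b_j}$, the number $k$ is coprime to every $b_j$. The Chinese remainder theorem gives $T_0\equiv1\pmod k$ such that every $\delta_j=r_j(T_0)$ is an integer. We have $b_j\delta_j\equiv1\pmod k$, and the $b_j\in[-1,\Pi]$ are distinct modulo $k$. So the $\delta_j$ lie in distinct nonzero classes modulo $k$.

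The numbers $-1$ and $\varepsilon_jw_j$ are distinct and lie in $[-\Pi,\Pi)$. We can therefore choose a profile $H^+$ that takes each value $a$ exactly $N_a$ times and satisfies

$$
H^+(0)=-1,\qquad H^+(\delta_j)=\varepsilon_jw_j .
$$

Let $H^-$ agree with $H^+$, except that $H^-(\delta_j)=-\varepsilon_jw_j$. By (14), $H^-$ takes the value $a$ exactly $N_{a-1}$ times.

For $|r|\le m/4$, put $h(r)=H^-(r)$ if $r\equiv\delta_j\pmod k$ and $r<\delta_j$ for some $j$, and put $h(r)=H^+(r)$ otherwise. For large $m$ this gives $h(0)=h(k)=\dots=h(nk)=-1$. The switches at the $\delta_j$ contribute

$$
\prod_j\Big(\frac{s-\delta_j-w_jm}{s-\delta_j+w_jm}\Big)^{\varepsilon_j}=1,
$$

by (13), because $\delta_j\pm w_jm=r_j(T_0\pm\Pi m)$.

At $r=3m/4$, the rule $h(r+m)=h(r)-1$ requires the profile $H'(r)=H^-(r-m)-1$. This is a rearrangement of $H^+$. It remains to pass from $H^+$ to $H'$ on $(m/4,3m/4)$ by switches whose product is $1$.

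### B.3 Switches near $r=m/2$

There are finitely many classes of $m$ modulo $k$, so we fix one. Now take $d=2n$ and $D=2^d$, and write $j(I)=\sum_{i\in I}2^{i-1}$. Let $\mathcal P$ be the finite set of rearrangements of $H^+$.

**Step 1. A sequence of profiles.** There is a sequence $H_0=H^+,H_1,\dots,H_P=H'$ in $\mathcal P$ with the following property. For every $1\le p\le P$ and all $K_1,\dots,K_{D-1}\in\mathcal P$, some integer $q\neq0$ satisfies

$$
0<p+jq<P,\qquad H_{p+jq}=K_j\qquad(1\le j<D). \tag{15}
$$

To see this, choose $H_1,\dots,H_{P-1}$ independently and uniformly, and put $Y=\lfloor P/(4D)\rfloor$. Consider the $q$ with $Y<|q|\le(1+1/D)Y$, taken positive if $p\le P/2$ and negative otherwise. The sets $\{p+jq:1\le j<D\}$ lie in $(0,P)$. They are pairwise disjoint, because $j/j'>1+1/D$ whenever $j'<j<D$. The probability that the property fails is therefore at most

$$
P\,|\mathcal P|^{D}\big(1-|\mathcal P|^{-D}\big)^{\lfloor Y/D\rfloor}.
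$$

This is less than $1$ for large $P$. Fix such a sequence.

**Step 2. Exchanges.** Pass from each $H_{p-1}$ to $H_p$ by finitely many exchanges. In an exchange, a class $\kappa$ goes from height $A$ to height $A'\ne A$, and a class $\kappa'$ goes from $A'$ to $A$. The data below are chosen separately for each exchange.

For $1\le i\le n$, put

$$
A_i=A,\quad A_{n+i}=A',\qquad \sigma_i=ik-Am,\quad \sigma_{n+i}=ik-A'm .
$$

A switch from $A$ to $A'$ at $r$ contributes

$$
J(r)=\frac{s-A'm-r}{s-Am-r},
$$

and the opposite switch contributes $J(r)^{-1}$. For $s=ik$ we have $J(r)=(\sigma_{n+i}-r)/(\sigma_i-r)$. Hence (13) gives, whenever its factors are nonzero,

$$
\prod_IJ\big(r_I(T)\big)^{(-1)^{|I|}}=1. \tag{16}
$$

The classes of the $\sigma_i$ modulo $k$ are fixed. By (15), we can choose $q$ such that, for every nonempty $I$,

$$
H_{p+j(I)q}(\sigma_{\min I})=
\begin{cases}A,&|I|\text{ even},\\ A',&|I|\text{ odd}.\end{cases} \tag{17}
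$$

Put $\gamma=q+1/(2D)$.

**Step 3. Weights.** For a large number $\omega$, choose integers

$$
\eta_i=-\frac{2^{i-1}\omega}{A_i+1/2}+O(1),\qquad \eta_i\equiv k^i\pmod{k^{d+1}},
$$

each divisible by every prime at most $D$ that does not divide $k$. The implied constant is independent of $\omega$. The subset sums of the $\eta_i$ are distinct, because they are distinct modulo $k^{d+1}$.

Consider the finitely many primes that do not divide $k$ but divide a difference of two distinct subset sums. Call $b$ *good* if $k^{d+1}\mid b$ and none of these primes divides any $b_I$. Modulo such a prime at most $D$, the choice $b\equiv1$ works. Modulo a larger one, at most $D$ classes are excluded. So the good integers contain an arithmetic progression that is infinite in both directions.

For good $b$ and nonempty $I$,

$$
b_I=k^{\min I}b_I',\qquad b_I'\equiv1\pmod k. \tag{18}
$$

The $b_I'$ are pairwise coprime and coprime to $b$, since a common prime factor would be one of the excluded primes.

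**Step 4. Positions.** For small $\ell>0$, consider the intervals

$$
C_p=\big(\tfrac12+p\ell,\ \tfrac12+(p+1)\ell\big),\qquad 1\le p\le P.
$$

Call the initial part of $C_p$ of length $\ell/(4D)$ its *head*. Assign to the exchanges leading to $H_p$, in order, increasing points $x$ in the head of $C_p$. Choose these points so that all of them, together with $1$, are linearly independent over $\mathbb Q$.

For each exchange, choose a good $b=\omega/(\gamma\ell)+O(1)$ as $\ell\to0$, and put

$$
x_I=x-\frac1{b_I}\sum_{i\in I}\eta_i(x+A_i).
$$

As $\ell\to0$, the quotient $(x_I-x)/\ell$ tends to $\gamma\,(j(I)+O(1/\omega))$. Fix $\omega$ large and then $\ell$ small, so that all $C_p\subset(1/2,2/3)$, all $b/b_I>0$, and

$$
|x_I-x-j(I)\gamma\ell|<\frac{\ell}{4D}.
$$

For nonempty $I$, the point $x_I$ then lies in $C_{p+j(I)q}$, beyond its head.

Each $x_I$ equals $(b/b_I)x$ plus a rational number. By linear independence, the points $x_I$ are therefore pairwise distinct, over all exchanges and all $I$.

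**Step 5. Definition of $h$.** Everything chosen so far, apart from the $\sigma_i$, is independent of $m$ within its class. Let $m\to\infty$.

For each exchange, the Chinese remainder theorem gives integers $g<g'$, both $xm+O(1)$, such that $g\equiv\kappa$ and $g'\equiv\kappa'\pmod k$, and

$$
bg\equiv bg'\equiv-\sum_{i\in I}\eta_i\sigma_i\pmod{b_I'}\qquad(I\ne\varnothing).
$$

Put $r_I=r_I(bg)$ and $r_I'=r_I(bg')$, so that $r_\varnothing=g$ and $r'_\varnothing=g'$. For nonempty $I$, their numerators are divisible by both $k^{\min I}$ and $b_I'$, so they are integers. Dividing the numerators by $k^{\min I}$ and using (18) gives

$$
r_I\equiv r_I'\equiv\sigma_{\min I}\pmod k .
$$

Also $r_I<r_I'$, and both are $x_Im+O(1)$.

Define $h$ on $(m/4,3m/4)$ in two stages.

1. Start with $H^+$. For each exchange, switch the class $\kappa$ at $g$ and the class $\kappa'$ at $g'$. The final profile is $H'$.
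2. For each exchange and each nonempty $I$, consider the integers $r_I,r_I+k,\dots,r_I'-k$. By (17), they have height $A$ if $|I|$ is even and height $A'$ if $|I|$ is odd. Give them the other of these two heights.

The sets changed in the second stage have bounded diameter. They lie at distances of order $m$ from each other and from the first-stage switches. For large $m$, each therefore creates exactly two new switches, at $r_I$ and $r_I'$.

The switches belonging to one exchange contribute

$$
\prod_I\Big(\frac{J(r_I)}{J(r_I')}\Big)^{(-1)^{|I|}}.
$$

No factor vanishes or has a pole, because $r_I/m$ and $r_I'/m$ tend to $x_I\in(0,1)$, while each $\sigma_i/m$ tends to an integer. By (16), the product equals $1$.

Together with B.2, this shows that (12) equals $1$ for $s=k,2k,\dots,nk$, which proves Lemma 2.6. ∎

## References

1. D. H. Peregrine, Water waves, nonlinear Schrödinger equations and their solutions, *J. Austral. Math. Soc. Ser. B* 25 (1983).
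2. Y. Ohta, J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schrödinger equation, *Proc. R. Soc. A* 468 (2012).
3. B. Yang, J. Yang, Rogue wave patterns in the nonlinear Schrödinger equation, *Physica D* 419 (2021).
4. B. Yang, J. Yang, Rogue wave patterns associated with Okamoto polynomial hierarchies, *Stud. Appl. Math.* 151 (2023).
5. G. Zhang, P. Huang, B.-F. Feng, C. Wu, Rogue waves and their patterns in the vector nonlinear Schrödinger equation, arXiv:2211.05603.
6. G. Felder, A. D. Hemery, A. P. Veselov, Zeroes of Wronskians of Hermite polynomials and Young diagrams, arXiv:1005.2695.
7. H. Lin, L. Ling, Vector rogue wave patterns of the multi-component nonlinear Schrödinger equation and generalized mixed Adler–Moser polynomials, arXiv:2502.12424.
8. H. Chen, D. Wu, C. Wu, G. Zhang, Vector rogue wave patterns associated with generalized Hermite and Okamoto polynomials, arXiv:2609.14457.
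9. B. Yang, J. Yang, Triangular rogue clusters associated with multiple roots of Adler–Moser polynomials in integrable systems, arXiv:2504.01777.
10. C. Wu, G. Zhang, Zeros of the generalized Wronskian–Hermite polynomials, arXiv:2607.29027.
11. E. Prouhet, Mémoire sur quelques relations entre les puissances des nombres, *C. R. Acad. Sci. Paris* 33 (1851).
12. L. Hajdu, R. Tijdeman, Algebraic aspects of discrete tomography, *J. Reine Angew. Math.* 534 (2001).
13. N. Bonneux, C. Dunning, M. Stevens, Coefficients of Wronskian Hermite polynomials, arXiv:1909.03874.
14. B. Yang, J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev–Petviashvili I equation, arXiv:2110.00953.
15. S. Chakravarty, M. Zowada, Multi-lump wave patterns of KPI via integer partitions, *Physica D* 446 (2023).
16. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
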